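\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ip}{\mathbin{\lrcorner}}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The harmonicity of Killing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A differential form of constant algebraic type is a section of a homogeneous fibre bundle. We prove that every Killing form of constant type and degree at least two is a harmonic section for the Sasaki metric, and that it is a harmonic map exactly when its exterior derivative has constant length. This condition always holds on Einstein manifolds, and also whenever the stabilizer of the form acts irreducibly on the orthogonal complement of its kernel. In degree two we determine all the types for which it is automatic: the only obstruction is an arithmetic progression in the spectrum. Nearly cosymplectic structures, shown to be harmonic maps by Loubeau and Vergara-Diaz, correspond to one particular type. We show that they, and all Killing $f$-structures, are harmonic maps and minimal immersions for every invariant metric on the fibre.
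\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold which carries one geometric structure of a given kind usually carries an infinite dimensional family of them, and the theory of harmonic maps offers a way of choosing among its members. A reduction of the structure group to $H\subset O(n)$ is a section of a bundle with fibre $O(n)/H$. An invariant metric on this fibre, together with the Levi-Civita connection, turns the total space into a Riemannian manifold, so the structure has an energy. It is called a harmonic section if it is critical for compactly supported variations through sections, and a harmonic map if it is critical for all compactly supported variations~\cite{W2,GM1,LSE}.

Most of the classical structures are defined by a $p$-form $\omega$ of \emph{constant type}, meaning that every point has an orthonormal frame in which $\omega$ equals a fixed $\omega_0\in\Lambda^p\rn^n$. The group $H$ is then the stabilizer of $\omega_0$, and the bundle is the set $\Z\subset\Lambda^pT^*M$ of all forms of that type. Unless we say otherwise, $\Z$ carries the metric induced by the Sasaki metric of $\Lambda^pT^*M$, so that the energy of a section is $\frac12\int|\nabla\omega|^2$ up to an additive constant. Projecting onto $\Z$ the tension field of a section of a vector bundle~\cite[Lemma~2.1 and Section~3]{GMS}, one sees that $\omega$ is a harmonic section if and only if
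\begin{equation}\label{hse}
\langle\nabla^*\nabla\omega,A\cdot\omega\rangle=0,\quad\forall A\in\mathfrak{so}(TM),
\end{equation}
and a harmonic map if and only if, in addition,
\begin{equation}\label{hme}
\langle R(X,E_i)\cdot\omega,\nabla_{E_i}\omega\rangle=0,\quad\forall X\in TM
\end{equation}
(notations are fixed below). The same equations apply to any tensor field of constant type. When $O(n)/H$ is isotropy irreducible, the choice of fibre metric is immaterial. In general it matters, and the other usual choice is the \emph{normal} metric, whose energy is given by the $L^2$-norm of the intrinsic torsion.

Several first-order conditions are known to imply these second-order equations. Wood treated nearly K\"ahler structures~\cite{W1}. Vergara-Diaz and Wood obtained the first nearly cosymplectic examples~\cite{VW}, and Loubeau and Vergara-Diaz then proved that every nearly cosymplectic structure is a harmonic map for the normal metric~\cite{LV}. Other classes of almost contact structures are studied in~\cite{GM2,MC}, and nearly cosymplectic manifolds have since been described locally by De Nicola, Dileo and Yudin~\cite{DDY}. In arbitrary degree, the closest result we know is due to Gonz\'alez-D\'avila, Mart\'in Cabrera and Salvai~\cite{GMS}: two forms of constant length satisfying $\nabla_X\Psi=\lambda X\ip\Phi$ and $\nabla_X\Phi=\mu X\wedge\Psi$, with $\lambda,\mu$ constant, are harmonic maps into their sphere bundles.

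In each of these results there is a \emph{Killing form}, that is, a form whose covariant derivative is totally skew-symmetric. Killing forms of constant type also include the $3$-form of a nearly parallel $G_2$-structure, the forms $\eta\wedge(d\eta)^k$ of a Sasakian manifold, the torsion of any metric connection with parallel skew torsion, and all invariant Killing forms on homogeneous spaces.

Our purpose is to find out how much harmonicity follows from the Killing equation alone. We prove that \emph{every Killing form of constant type and degree $p\geq2$ is a harmonic section, and that it is a harmonic map if and only if $|d\omega|$ is constant} (Theorem~\ref{thmA}). The restriction on $p$ is necessary. We then show that $|d\omega|$ is constant, in every degree $p\geq 2$, if $M$ is Einstein (Corollary~\ref{einstein}) or if the tensor $K$ defined below has a single non-zero eigenvalue (Theorem~\ref{thmB}). The latter is a condition on $\omega_0$ only, and it is satisfied by almost contact structures. For $p=2$ the answer is complete: \emph{all Killing forms of type $\omega_0$ are harmonic maps if and only if $\omega_0$ is not resonant}, where resonance is the presence of a certain arithmetic progression among the eigenvalues (Theorem~\ref{thmC}). Each resonant type has a compact counterexample.

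Finally, we strengthen the conclusion of~\cite{LV} in its original setting. \emph{Nearly cosymplectic structures, and Killing $f$-structures of any rank, are critical for every integral of a smooth symmetric function of the eigenvalues of the pull-back metric, whatever the invariant fibre metric} (Theorem~\ref{thmD}). In particular they are minimal immersions. Two questions which we leave open are stated in Remark~\ref{open}.

The computations are organised around one symmetric tensor, which for an almost contact structure is $g-\eta\otimes\eta$.

\begin{definition}
For a $p$-form $\omega$ on $(M,g)$, we put
$$K(X,Y)=\langle X\ip\omega,Y\ip\omega\rangle .$$
\end{definition}

Throughout, $(M^n,g)$ is connected, $\{E_i\}$ is a local orthonormal frame, $\nabla_i=\nabla_{E_i}$, and repeated indices are summed. Vectors are identified with $1$-forms and symmetric tensors with endomorphisms. We take $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, $\ric X=R(X,E_i)E_i$ and $\nabla^*\nabla=-\nabla^2_{i,i}$, and $s$ is the scalar curvature. The inner product on forms is the one for which $X\ip$ and $X\wedge$ are adjoint, while $\langle S,S'\rangle=\tr SS'$ for symmetric tensors. For a $q$-form $\alpha$ we write $\alpha_X=X\ip\alpha$, $\alpha_i=E_i\ip\alpha$, $\alpha_{ij}=\alpha(E_i,E_j,\dots)$ and so on, so that $E_i\wedge\alpha_i=q\alpha$. An endomorphism $A$ acts on forms by $A\cdot\alpha=AE_j\wedge\alpha_j$. For $A$ skew-symmetric this is the usual action of $\mathfrak{so}(TM)$, which we denote by a dot on all tensors.

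\section{Killing forms and curvature}

This section expresses the terms of Equations~\eqref{hse} and~\eqref{hme} through the curvature tensor. The form is not yet required to have constant type.

\begin{definition}
A $p$-form $\omega$ is a \emph{Killing form} if there is a $(p+1)$-form $T$ such that $\nabla_X\omega=X\ip T$ for all $X\in TM$.
\end{definition}

From now on $\omega$ is a Killing $p$-form. Then $d\omega=(p+1)T$, so $T$ is closed, and
$$\nabla^2_{X,Y}\omega=Y\ip\nabla_XT,\qquad \nabla^*\nabla\omega=\delta T .$$
Moreover $(\nabla_XK)(X,X)=0$, or equivalently
\begin{equation}\label{cyc}
(\nabla_XK)(Y,Z)+(\nabla_YK)(Z,X)+(\nabla_ZK)(X,Y)=0 .
\end{equation}

We will often use two algebraic facts. First, the adjoint of $A\cdot$ is $A^t\cdot$, and
\begin{equation}\label{der}
X\ip(A\cdot\alpha)=\alpha_{A^tX}+A\cdot\alpha_X .
\end{equation}
Second, if $S_{ij}=-S_{ji}$, the first Bianchi identity gives
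\begin{equation}\label{bianchi}
R(E_i,X,E_j,Y)S_{ij}=\tfrac12R(E_i,E_j,X,Y)S_{ij}.
\end{equation}
In particular
\begin{equation}\label{Rw}
R(E_i,X)\cdot\omega_i=\tfrac12R(E_i,E_j,X,E_k)\,E_k\wedge\omega_{ij}.
\end{equation}
We also introduce the self-adjoint operator on forms
$$\mathcal R\alpha=\tfrac12R(E_i,E_j,E_k,E_l)\,E_k\wedge E_l\wedge\alpha_{ij}.$$

The first lemma is classical~\cite{TK,S}. We prove it in order to fix the signs.

\begin{lemma}\label{basic}
For any $X\in TM$,
\begin{align}
E_i\wedge(X\ip\nabla_iT)&=\nabla_XT,\label{closed}\\
p\,\nabla_XT&=E_i\wedge (R(X,E_i)\cdot\omega),\label{nablaT}\\
X\ip\nabla^*\nabla\omega&=\omega_{\ric X}+R(E_i,X)\cdot\omega_i,\label{lap1}\\
p\,\nabla^*\nabla\omega&=\ric\cdot\,\omega+\mathcal R\omega.\label{lap2}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{closed} is $X\ip dT=0$. Since
$$R(X,E_i)\cdot\omega=E_i\ip\nabla_XT-X\ip\nabla_iT ,$$
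taking the exterior product with $E_i$ and using~\eqref{closed} gives~\eqref{nablaT}. Contracting with $E_i$ instead gives $E_i\ip (R(E_i,X)\cdot\omega)=X\ip\nabla^*\nabla\omega$, which is~\eqref{lap1} by~\eqref{der}. Finally, put $X=E_l$ in~\eqref{lap1}, multiply by $E_l\wedge$ and use~\eqref{Rw} to get~\eqref{lap2}.
\end{proof}

\begin{lemma}\label{Psym}
The tensor $P(X,Y)=\langle R(E_i,X)\cdot\omega_i,\omega_Y\rangle$ is symmetric and satisfies
\begin{equation}\label{PQ}
p\langle\nabla^2_{X,Y}\omega,\omega\rangle=-P(X,Y)+K(R(X,E_i)Y,E_i).
\end{equation}
\end{lemma}

\begin{proof}
Contracting~\eqref{nablaT} with $Y$ and using~\eqref{der}, we find
\begin{equation}\label{hess}
p\,\nabla^2_{X,Y}\omega=R(X,Y)\cdot\omega-E_i\wedge\big(R(X,E_i)\cdot\omega_Y-\omega_{R(X,E_i)Y}\big).
\end{equation}
Curvature endomorphisms act skew-symmetrically on forms, so the inner product with $\omega$ yields~\eqref{PQ}. The left-hand side of~\eqref{PQ} is symmetric in $X$ and $Y$ because $\langle R(X,Y)\cdot\omega,\omega\rangle=0$. The last term is symmetric by the pair symmetry of $R$.
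\end{proof}

The left-hand side of the harmonic map equation turns out to be an exact $1$-form.

\begin{proposition}\label{horizontal}
For any $X\in TM$,
\begin{align}
\langle R(X,E_i)\cdot\omega,\nabla_i\omega\rangle&=\tfrac p2X|T|^2\label{h1}\\
&=\tfrac12R(E_i,E_j,X,E_k)\langle T_{ij},\omega_k\rangle\label{h2}\\
&=\tfrac13R(X,E_j,E_i,E_k)(\nabla_iK)(E_j,E_k).\label{h3}
\end{align}
\end{proposition}

\begin{proof}
Call $I$ the left-hand side. By~\eqref{nablaT},
$$I=\langle E_i\wedge (R(X,E_i)\cdot\omega),T\rangle=p\langle\nabla_XT,T\rangle,$$
which is~\eqref{h1}. Expanding the action of the curvature gives $I=R(E_i,X,E_j,E_k)\langle T_{ij},\omega_k\rangle$, and~\eqref{h2} follows from~\eqref{bianchi}. Lastly,
$$(\nabla_iK)(E_j,E_k)=\langle T_{ik},\omega_j\rangle+\langle T_{ij},\omega_k\rangle .$$
Contracted with $R(X,E_j,E_i,E_k)$, the first term gives $2I$, by~\eqref{h2}. The second gives $I$, after exchanging $i$ and $j$.
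\end{proof}

\section{The harmonic section equation}

Equation~\eqref{hse} says that the tensor
$$L(X,Y)=\langle X\ip\nabla^*\nabla\omega,\omega_Y\rangle$$
is symmetric, since $\langle\nabla^*\nabla\omega,A\cdot\omega\rangle=L(AE_j,E_j)$. Lemma~\ref{basic} provides two expressions for $L$. They are identical when $p=1$, but in higher degree they can be used to eliminate the only term which is not visibly symmetric.

\begin{proposition}\label{Lsym}
Let $\omega$ be a Killing form of degree $p\geq2$. Then $L$ is symmetric and $K$ commutes with $\ric$.
\end{proposition}

\begin{proof}
By~\eqref{lap1},
\begin{equation}\label{L1}
L(X,Y)=K(\ric X,Y)+P(X,Y).
\end{equation}
On the other hand, \eqref{der} and~\eqref{Rw} show that
$$X\ip(\ric\cdot\,\omega)=\omega_{\ric X}+\ric\cdot\,\omega_X,\qquad
X\ip\mathcal R\omega=2R(E_i,X)\cdot\omega_i+\mathcal R\omega_X ,$$
so~\eqref{lap2} gives
$$pL(X,Y)=K(\ric X,Y)+2P(X,Y)+\langle\ric\cdot\,\omega_X+\mathcal R\omega_X,\omega_Y\rangle .$$
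Subtracting~\eqref{L1}, we obtain
$$(p-1)L(X,Y)=P(X,Y)+\langle\ric\cdot\,\omega_X+\mathcal R\omega_X,\omega_Y\rangle .$$
The right-hand side is symmetric, by Lemma~\ref{Psym} and the self-adjointness of $\ric\cdot$ and $\mathcal R$. Hence $L$ is symmetric, and by~\eqref{L1} so is $K(\ric X,Y)$.
\end{proof}

For $p=2$ the commutation of $K$ and $\ric$ is well known in relativity~\cite{C}, and related contracted identities in higher degree appear in~\cite{LS}. Propositions~\ref{horizontal} and~\ref{Lsym} now give our first result.

\begin{theorem}\label{thmA}
A Killing form $\omega$ of constant type and degree $p\geq2$ is a harmonic section. It is a harmonic map if and only if $|d\omega|$ is constant.\qed
\end{theorem}

\begin{remark}
The theorem fails for $p=1$. On $\rn^3$, take $\eta=dz+f(x)dy$ and $g=dx^2+dy^2+\eta^2$. Then $\eta$ is a unit Killing form, but the $dy$-component of $\nabla^*\nabla\eta=\frac12\delta d\eta$ in the coframe $(dx,dy,\eta)$ is $-\frac12f''$. So $\eta$ is not a harmonic section if $f''\neq0$.
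\end{remark}

\section{The harmonic map equation}

In the rest of the article, $\omega$ is a non-zero Killing form of constant type and degree $p\geq2$. We look for conditions which force $|T|$ to be constant, first on the metric and then on the type.

For each $X$, the form $\nabla_X\omega$ is tangent to the orbit of $\omega$. So $\nabla_X\omega=A\cdot\omega$ for some skew-symmetric $A$, and then $\nabla_XK=[A,K]$. By Proposition~\ref{Lsym},
\begin{equation}\label{orth}
\langle\nabla^*\nabla\omega,\nabla_X\omega\rangle=0,\qquad\langle\ric,\nabla_XK\rangle=0 .
\end{equation}

\begin{proposition}\label{ricci}
For any $X\in TM$,
$$2p\,X|T|^2=\langle\nabla_X\ric,K\rangle-K(\grad s,X).$$
\end{proposition}

\begin{proof}
We take the divergence of~\eqref{L1}, whose three terms are symmetric. Since $\nabla^*\nabla\omega=\delta T$ is coclosed, \eqref{orth} gives
$$(\nabla_iL)(E_i,X)=\langle E_i\ip\nabla^*\nabla\omega,X\ip E_i\ip T\rangle=-p\langle\nabla^*\nabla\omega,\nabla_X\omega\rangle=0 .$$
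By~\eqref{cyc} and~\eqref{orth}, $(\nabla_iK)(\ric E_i,X)=-\frac12\langle\ric,\nabla_XK\rangle=0$. The divergence of $K(\ric\,\cdot,\cdot)$ is therefore $\frac12K(\grad s,\cdot)$.

For $P$, we use~\eqref{Rw}, $\delta\omega=0$, the second Bianchi identity and~\eqref{h2}:
\begin{align*}
(\nabla_lP)(X,E_l)&=\tfrac12(\nabla_lR)(E_i,E_j,X,E_k)\langle\omega_{ij},\omega_{lk}\rangle+\tfrac12R(E_i,E_j,X,E_k)\langle T_{lij},\omega_{lk}\rangle\\
&=\tfrac14(\nabla_XR)(E_i,E_j,E_l,E_k)\langle\omega_{ij},\omega_{lk}\rangle-\tfrac{p-1}2R(E_i,E_j,X,E_k)\langle T_{ij},\omega_k\rangle\\
&=\tfrac12\langle(\nabla_X\mathcal R)\omega,\omega\rangle-\tfrac{p(p-1)}2X|T|^2 .
\end{align*}
Now $\langle\ric\cdot\,\omega,\nabla_X\omega\rangle=\frac12\langle\ric,\nabla_XK\rangle=0$, so $\langle\mathcal R\omega,\nabla_X\omega\rangle=0$ by~\eqref{lap2} and~\eqref{orth}. Hence $\langle(\nabla_X\mathcal R)\omega,\omega\rangle=X\langle\mathcal R\omega,\omega\rangle$. As $|\omega|$ is constant, $\langle\nabla^*\nabla\omega,\omega\rangle=|\nabla\omega|^2=(p+1)|T|^2$, and~\eqref{lap2} gives
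$$\langle\mathcal R\omega,\omega\rangle=p(p+1)|T|^2-\langle\ric,K\rangle .$$
It follows that $(\nabla_lP)(X,E_l)=pX|T|^2-\frac12\langle\nabla_X\ric,K\rangle$. Inserting the three divergences in~\eqref{L1} proves the formula.
\end{proof}

\begin{corollary}\label{einstein}
On an Einstein manifold, and more generally when the Ricci tensor is parallel, every Killing form of constant type and degree $p\geq2$ is a harmonic map.\qed
\end{corollary}

We return to an arbitrary metric. Let $\V=\{Z: Z\ip\omega=0\}$ be the kernel of $\omega$, which is also that of $K$, and let $\F=\V^\perp$. Suppose that $K$ has only one non-zero eigenvalue. After multiplying $\omega$ by a constant, $K$ is the orthogonal projection onto $\F$. For a section $Z$ of $\V$, let $B_ZX$ be the $\F$-component of $\nabla_XZ$, which is tensorial in $Z$. Then $\nabla_XK$ vanishes on $\F\times\F$ and on $\V\times\V$, and for $Y\in\F$, $Z\in\V$,
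\begin{equation}\label{nablaK}
(\nabla_XK)(Y,Z)=-g(B_ZX,Y),\qquad (R(X,X')\cdot K)(Y,Z)=-R(X,X',Z,Y).
\end{equation}

\begin{lemma}\label{kernel}
Suppose that $K$ is the orthogonal projection onto $\F$, and let $X\in TM$, $Y\in\F$ and $Z\in\V$. Then $B_Z$ is skew-symmetric, it vanishes on $\V$, and
\begin{gather}
X\ip Z\ip T=\omega_{B_ZX},\qquad\nabla^2_{X,Z}K=-\nabla_{B_ZX}K,\label{k1}\\
K(R(Y,E_i)Z,E_i)=0,\qquad\langle\nabla_Y\omega,\nabla_Z\omega\rangle=0.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $Z\ip\omega=0$ gives the first formula of~\eqref{k1}. Contracting it with $Z'\in\V$ shows that all the contractions of the form $Z'\ip Z\ip T$ vanish. This form has degree $p-1\geq1$, so it is zero, and therefore $B_ZZ'=0$. Thus $\V$ is integrable with totally geodesic leaves, and $\nabla_ZK=0$ for all $Z\in\V$. Differentiating this last equation gives the second formula of~\eqref{k1}. By~\eqref{cyc},
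$$2g(B_ZY,Y)=-2(\nabla_YK)(Y,Z)=(\nabla_ZK)(Y,Y)=0,$$
so $B_Z$ is skew-symmetric.

Let $\{Z_a\}$ be an orthonormal frame of $\V$. Then
$$K(R(Y,E_i)Z,E_i)=-g(\ric Y,Z)+g(R(Z,Z_a)Z_a,Y).$$
The first term vanishes because $\ric$ commutes with $K$, and the second because $\V$ is totally geodesic. Finally, $|\omega|$ is constant, so $\langle\nabla_Y\omega,\nabla_Z\omega\rangle=-\langle\nabla^2_{Y,Z}\omega,\omega\rangle$. This is zero by~\eqref{PQ}, since $P(Y,Z)=0$.
\end{proof}

The idea of the next proof is to differentiate the norm of $B$ in two ways, once through $\omega$ and once through $K$. The two answers have opposite signs.

\begin{theorem}\label{thmB}
Let $\omega$ be a Killing form of constant type and degree $p\geq2$, and assume that $K$ has only one non-zero eigenvalue. Then $\omega$ is a harmonic map, and $K$ also satisfies Equations~\eqref{hse} and~\eqref{hme}. The assumption holds in particular if the stabilizer of $\omega$ acts irreducibly on $\F$.
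\end{theorem}

\begin{proof}
Normalize $K$ as above, write $B_a=B_{Z_a}$, and put
$$|B|^2=g(B_aE_i,B_aE_i),\qquad\beta(X)=R(X,Z_a,E_i,B_aE_i).$$
Since $B_a$ is skew-symmetric, \eqref{bianchi} gives
\begin{equation}\label{half}
R(X,E_i,Z_a,B_aE_i)=\tfrac12\beta(X).
\end{equation}
Inserting~\eqref{nablaK} in~\eqref{h3}, we get
$$\tfrac{3p}2X|T|^2=-R(X,Z_a,E_i,B_aE_i)-R(X,B_aE_i,E_i,Z_a)=-\tfrac32\beta(X).$$
Likewise, \eqref{nablaK} and~\eqref{half} give
\begin{equation}\label{betaK}
\langle R(X,E_i)\cdot K,\nabla_iK\rangle=\beta(X).
\end{equation}
So Equation~\eqref{hme} will hold for both $\omega$ and $K$ once we prove that $\beta=0$.

By~\eqref{k1}, $|B|^2=p\langle Z_a\ip T,Z_a\ip T\rangle$. When we differentiate this along $X$, the terms involving $\nabla_XZ_a$ disappear. Indeed, the $\F$-components give zero by~\eqref{k2}, and the $\V$-components give zero because $g(\nabla_XZ_a,Z_b)$ is skew-symmetric in $a$ and $b$. Equation~\eqref{hess} reads
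$$p\,\nabla^2_{X,Z_a}\omega=E_i\wedge\big((R(X,E_i)Z_a-R(X,Z_a)E_i)\ip\omega\big).$$
Therefore, by~\eqref{k1} and~\eqref{half},
\begin{equation}\label{first}
X|B|^2=2g\big(R(X,E_i)Z_a-R(X,Z_a)E_i,B_aE_i\big)=-\beta(X).
\end{equation}

On the other hand $|\nabla K|^2=2|B|^2$, so~\eqref{betaK} can be written
$$\beta(X)=X|B|^2-\langle\nabla^2_{E_i,X}K,\nabla_iK\rangle .$$
If $X\in\V$, then by~\eqref{k1} the last inner product is $-\langle\nabla_{B_XE_i}K,\nabla_iK\rangle$, which vanishes as $B_X$ is skew-symmetric. Hence $X|B|^2=\beta(X)$.

If $X\in\F$, then $(\nabla^2_{E_i,Z_a}K)(X,B_aE_i)=0$, again by~\eqref{k1}. Using~\eqref{nablaK} and the derivative of~\eqref{cyc}, we get
\begin{align*}
\langle\nabla^2_{E_i,X}K,\nabla_iK\rangle&=-2(\nabla^2_{E_i,X}K)(B_aE_i,Z_a)=2(\nabla^2_{E_i,B_aE_i}K)(X,Z_a)\\
&=(R(E_i,B_aE_i)\cdot K)(X,Z_a)=\beta(X).
\end{align*}
Hence $X|B|^2=2\beta(X)$. In both cases, comparison with~\eqref{first} shows that $\beta(X)=0$.

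It remains to check~\eqref{hse} for $K$, that is, $(\nabla^*\nabla K)(Y,Z)=0$ for $Y\in\F$ and $Z\in\V$. By~\eqref{cyc},
$$(\nabla^*\nabla K)(Y,Z)=(\nabla^2_{E_i,Y}K)(E_i,Z)+(\nabla^2_{E_i,Z}K)(E_i,Y).$$
The trace of $K$ is constant, so $K$ is divergence free by~\eqref{cyc}. The first term is thus $(R(E_i,Y)\cdot K)(E_i,Z)=K(R(Y,E_i)Z,E_i)=0$. By~\eqref{k1} the second equals $(\nabla_iK)(B_ZE_i,Y)$, which vanishes because both arguments lie in $\F$.
\end{proof}

The statement about $K$ allows us to change the fibre metric.

\begin{corollary}\label{allmetrics}
Let $\omega$ be a Killing form of constant type and degree $p\geq2$, and let $H_0$ be its stabilizer in $O(\F)$. If $H_0$ acts irreducibly on $\F$ and on $\mathfrak{so}(\F)/\mathfrak h_0$, then $\omega$ is a harmonic map for every $O(n)$-invariant fibre metric, in particular for the normal one.
\end{corollary}

\begin{proof}
Here $H=H_0\times O(\V)$, and the isotropy representation is the sum of $\mathfrak{so}(\F)/\mathfrak h_0$ and $\F\otimes\V$. Each summand is irreducible or zero, and they are distinguished by $-\Id_{\V}$. So every invariant metric $b$ is a linear combination of $b_1(A)=|A\cdot\omega|^2$ and $b_2(A)=|A\cdot\omega|^2+|A\cdot K|^2$. By Theorem~\ref{thmB}, the tensors $\omega$ and $(\omega,K)$ satisfy~\eqref{hse} and~\eqref{hme}, so our section is a harmonic map for $b_1$ and $b_2$.

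The energy of a map $M\to\Z$ is the energy of its projection to $M$ plus a term linear in $b$. The identity of $M$ is harmonic, so the first variation at a section is linear in $b$, and the result follows.
\end{proof}

The case $H_0=U(r)$, $\dim\V=1$ is the theorem of~\cite{LV}.

\section{The harmonic map equation for two-forms}

In degree two, we can decide for every type whether the harmonic map equation is automatic. Write $\omega(X,Y)=g(\theta X,Y)$. Constant type means that $\theta$ has constant eigenvalues. We extend all tensors complex-linearly and let $V_\lambda$ be the eigenbundle of $\theta$ for the eigenvalue $i\lambda$, $\lambda\in\rn$. Its elements are said to have \emph{weight} $\lambda$. We have $\overline{V_\lambda}=V_{-\lambda}$, and $g(V_\lambda,V_\mu)=0$ unless $\lambda+\mu=0$.

\begin{definition}
The type of $\omega$ is \emph{resonant} if there are three linearly independent vectors of weights $-\lambda$, $\mu$ and $\nu$, with
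$$\mu+\nu=2\lambda\neq0\quad\text{and}\quad\mu\neq\nu .$$
\end{definition}

In other words, the weights contain a non-constant arithmetic progression $\mu,\lambda,\nu$ with non-zero middle term. Linear independence matters only for the progression $-\lambda,\lambda,3\lambda$, where it requires $\dim V_\lambda\geq2$. Generic types are not resonant, nor are those whose weights lie in $\{-1,0,1\}$.

We say that a covariant tensor has \emph{weight zero} if it is annihilated by $\theta\cdot$. Equivalently, it vanishes on all arguments whose weights have non-zero sum.

\begin{lemma}\label{weights}
If $X$ and $Y$ are sections of $V_\lambda$ and $V_\mu$, then for any $Z$
\begin{equation}\label{Tgamma}
T(Z,X,Y)=i(\lambda+\mu)\,g(\nabla_ZX,Y).
\end{equation}
In particular, $T$ vanishes whenever two of its arguments have opposite weights. Furthermore, the tensors $R$, $\nabla T$ and $Q(X,Y)=\langle\nabla_X\omega,\nabla_Y\omega\rangle$ have weight zero.
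\end{lemma}

\begin{proof}
We have $T(Z,X,Y)=g((\nabla_Z\theta)X,Y)=g((i\lambda-\theta)\nabla_ZX,Y)$, which gives~\eqref{Tgamma}. The statement on $R$ is the classical integrability condition
\begin{align*}
-(\theta\cdot R)(X,Y,Z,W)&=(R(X,Y)\cdot\omega)(Z,W)+(R(Z,W)\cdot\omega)(X,Y)\\
&=dT(X,Y,Z,W)=0 .
\end{align*}
Since $\theta$ annihilates $g$, $\omega$ and $R$, it annihilates $\nabla T$, by~\eqref{nablaT}. It then annihilates $Q$, because $Q(X,Y)=-\langle Y\ip\nabla_XT,\omega\rangle$.
\end{proof}

\begin{proposition}\label{nonres}
A Killing $2$-form of constant, non-resonant type is a harmonic map.
\end{proposition}

\begin{proof}
By~\eqref{orth} and~\eqref{closed},
$$(\nabla_iQ)(E_i,X)=\langle E_i\ip T,X\ip\nabla_iT\rangle=\tfrac12X|T|^2 .$$
We compute this trace in a local frame $\{U_a\}$ of eigenvectors, of weights $\lambda_a$, with $g(U_a,\bar U_b)=\delta_{ab}$. It is enough to show that $(\nabla_UQ)(\bar U,X)=0$ for each vector $U$ of this frame and each section $X$ of an eigenbundle $V_\lambda$.

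Suppose first that $U$ has weight $\kappa\neq\lambda$. Then $Q(\bar U,X)$ vanishes identically, so
$$(\nabla_UQ)(\bar U,X)=-Q(\nabla_U\bar U,X)-Q(\bar U,\nabla_UX).$$
Only the $V_{-\lambda}$-component of $\nabla_U\bar U$ and the $V_\kappa$-component of $\nabla_UX$ can contribute. Both vanish, since for $Y\in V_\lambda$ and $Y'\in V_{-\kappa}$ Lemma~\ref{weights} gives
\begin{align*}
i(\lambda-\kappa)g(\nabla_U\bar U,Y)&=T(U,\bar U,Y)=0,\\
i(\lambda-\kappa)g(\nabla_UX,Y')&=T(U,X,Y')=0 .
\end{align*}

Suppose now that $U$ has weight $\lambda$. By the definition of $Q$,
\begin{align*}
2(\nabla_UQ)(\bar U,X)&=(\nabla_UT)(\bar U,\bar U_b,\bar U_c)\,T(X,U_b,U_c)\\
&\quad+(\nabla_UT)(X,\bar U_b,\bar U_c)\,T(\bar U,U_b,U_c).
\end{align*}
In the first sum, the first factor vanishes unless $\lambda_b+\lambda_c=0$, and then the second factor vanishes. A non-zero term in the second sum requires $\lambda_b+\lambda_c=2\lambda$ and $T(\bar U,U_b,U_c)\neq0$. The vectors $\bar U,U_b,U_c$ are then independent, with $\lambda_b+\lambda_c\neq0$ and $\lambda_b\neq\lambda$. This would make the type resonant.
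\end{proof}

For the converse we use torus bundles over a surface, on which the Killing equation depends only on the conformal class of the base.

\begin{lemma}\label{ansatz}
Let $(\Sigma,g_\Sigma,J)$ be an oriented surface and $\lambda\in\rn$. Let $h_x$ and $\sigma_x$ be an inner product and a $2$-form on the vector space $\rn^k$, depending smoothly on $x\in\Sigma$. For $X\in T\Sigma$, define $\Phi_X$ by $2h(\Phi_Xu,v)=(Xh)(u,v)$. Then $\omega=\lambda g_\Sigma(J\cdot,\cdot)+\sigma$ is a Killing form on $(\Sigma\times\rn^k,g_\Sigma+h)$ if and only if
\begin{equation}\label{KE}
(X\sigma)(u,v)=2\sigma(\Phi_Xu,v)+\sigma(u,\Phi_Xv)-\lambda h(\Phi_{JX}u,v)
\end{equation}
for all $X\in T\Sigma$ and $u,v\in\rn^k$.
\end{lemma}

\begin{proof}
View $u$ and $v$ as constant vector fields. The slices $\Sigma\times\{\mathrm{pt}\}$ are totally geodesic, $\nabla_Xu=\nabla_uX=\Phi_Xu$, and $\nabla_uv$ is tangent to $\Sigma$ with $g(\nabla_uv,X)=-h(\Phi_Xu,v)$. So the only components of $\nabla\omega$ which can be non-zero are
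\begin{align*}
(\nabla_X\omega)(u,v)&=(X\sigma)(u,v)-\sigma(\Phi_Xu,v)-\sigma(u,\Phi_Xv),\\
(\nabla_u\omega)(X,v)&=-(\nabla_u\omega)(v,X)=-\sigma(\Phi_Xu,v)+\lambda h(\Phi_{JX}u,v).
\end{align*}
Thus $\nabla\omega$ is totally skew-symmetric exactly when $(\nabla_X\omega)(u,v)+(\nabla_u\omega)(X,v)=0$, which is~\eqref{KE}.
\end{proof}

\begin{proposition}\label{res}
For every resonant type, there is a compact Riemannian manifold with a Killing $2$-form of that type which is not a harmonic map.
\end{proposition}

\begin{proof}
We may assume that the progression is $\lambda-t,\lambda,\lambda+t$ with $\lambda,t>0$. If $t\neq\lambda$, the model form $\omega_0$ has an orthogonal summand of dimension $6$ with weights $\pm\lambda$, $\pm(t+\lambda)$, $\pm(t-\lambda)$. For $t=2\lambda$ this uses the linear independence in the definition. If $t=\lambda$, it has a summand of dimension $5$ with weights $\pm\lambda$, $\pm2\lambda$, $0$. It suffices to realise these summands, because we can then take the product with a flat torus carrying a parallel form.

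We start with homogeneous solutions of~\eqref{KE}. Let $G\subset GL(k,\rn)$ act transitively and holomorphically on a Riemann surface $\Sigma$. Suppose that the isotropy group of a point $o$ preserves the standard inner product $h_o$ and a form $\sigma_o=h_o(F\cdot,\cdot)$, and extend both equivariantly over $\Sigma$. Then $\omega$ has constant type, and~\eqref{KE} need only be checked at $o$. Identify $T_o\Sigma$ with $\cn$ and let $Y_z\in\mathfrak g$ induce the tangent vector $z$. Then $\Phi_z=-\frac12(Y_z+Y_z^t)$, and the derivative of $\sigma$ along $z$ is $-h_o((FY_z+Y_z^tF)\cdot,\cdot)$. Equation~\eqref{KE} becomes
\begin{equation}\label{KE2}
2FY_z^t+(Y_z-Y_z^t)F=\lambda(Y_{iz}+Y_{iz}^t).
\end{equation}

If $t\neq\lambda$, take $\rn^4=\cn^2$ and
$$F=\begin{pmatrix}i(t+\lambda)&0\\0&i(t-\lambda)\end{pmatrix},\qquad
Y_z=\begin{pmatrix}0&(2\lambda+t)z\\(2\lambda-t)\bar z&0\end{pmatrix}.$$
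The real transpose is the conjugate transpose, and both sides of~\eqref{KE2} equal $4\lambda^2\left(\begin{smallmatrix}0&iz\\-i\bar z&0\end{smallmatrix}\right)$. The upper right entry of $FY_z+Y_z^tF$ is $6i\lambda tz$, so $d\omega\neq0$. Let $G$ be the connected group generated by the $\exp Y_z$. It is conjugate to $SU(2)$ if $t>2\lambda$ and to $SU(1,1)$ if $t<2\lambda$. In these two cases we put $\Sigma=G/U(1)$, where the diagonal subgroup $U(1)$ preserves $h_o$ and $\sigma_o$ and rotates $z$. If $t=2\lambda$, then $G\cong\cn$ is the group of upper unipotent matrices, and we put $\Sigma=G$.

If $t=\lambda$, take $\rn^3=\cn\oplus\rn$ and
$$F(w,r)=(2i\lambda w,0),\qquad Y_z(w,r)=(3rz,\re(\bar zw)).$$
Then $Y_z^t(w,r)=(rz,3\re(\bar zw))$, and both sides of~\eqref{KE2} send $(w,r)$ to $4\lambda(irz,-\re(i\bar zw))$. Also $(FY_z+Y_z^tF)(0,1)=(6i\lambda z,0)$, so $d\omega\neq0$. Here $G$ is the identity component of the orthogonal group of $|w|^2-3r^2$, and $\Sigma=G/SO(2)$.

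In each case there is a discrete subgroup $\Delta\subset G$ which acts freely and cocompactly on $\Sigma$ and preserves a lattice $\Lambda\subset\rn^k$. For $SU(2)$, take the trivial group. For $G\cong\cn$, take the matrices with Gaussian integer entries and $\Lambda=\mathbb Z[i]^2$. The two remaining representations are isomorphic to those of $SL(2,\rn)$ on $M_2(\rn)$ by left multiplication and on trace-free matrices by conjugation. Let $\mathcal O\subset M_2(\rn)$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Its units of norm one form a cocompact discrete subgroup of $SL(2,\rn)$~\cite[Chapter~5]{Ka}. We take for $\Delta$ the image of a torsion-free subgroup of finite index, and for $\Lambda$ either $\mathcal O$ or its trace-free part.

The form $\omega$ now descends to the compact manifold $\Delta\backslash(\Sigma\times\rn^k/\Lambda)$. For a $G$-invariant metric $g_\Sigma$, the function $|d\omega|^2=|d\sigma|^2$ is a positive constant. Replace $g_\Sigma$ by $e^{2f}g_\Sigma$, both in the metric and in $\omega$, where $f$ is a non-constant function on $\Delta\backslash\Sigma$. This affects neither~\eqref{KE} nor the type of $\omega$, but it multiplies $|d\omega|^2$ by $e^{-2f}$. By Theorem~\ref{thmA}, the new form is not a harmonic map.
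\end{proof}

\begin{remark}
For $t=2\lambda$, and before the conformal change, the example is the Iwasawa manifold with its known invariant Killing form~\cite{BDS,AD}.
\end{remark}

Propositions~\ref{nonres} and~\ref{res} combine into the following classification.

\begin{theorem}\label{thmC}
For $\omega_0\in\Lambda^2\rn^n$, the following are equivalent:
\begin{enumerate}
\item every Killing $2$-form of type $\omega_0$ is a harmonic map;
\item every Killing $2$-form of type $\omega_0$ on a compact manifold is a harmonic map;
\item $\omega_0$ is not resonant.\qed
\end{enumerate}
\end{theorem}

\section{Killing $f$-structures and other functionals}

A \emph{Killing $f$-structure} is a Killing $2$-form with $\theta^3+\theta=0$, that is, with weights in $\{-1,0,1\}$~\cite{Gr}. It is nearly K\"ahler if $\V=0$, and nearly cosymplectic if $\V$ is spanned by a unit vector field $\xi$~\cite{Bl}. Homogeneous examples with larger kernel are given in~\cite{Ba}. In the nearly cosymplectic case, forgetting $\xi$ identifies the twistor bundle of~\cite{LV} with $\Z$. We show in this section that these structures have a pointwise symmetry which forces a whole family of Euler--Lagrange equations to hold.

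Let $D$ be the metric connection obtained by projecting $\nabla$ onto each $V_\lambda$, and let $\Gamma=\nabla-D$ be the intrinsic torsion. Then $D\theta=0$, and $\Gamma_X$ lies in the orthogonal complement $\m$ of the centralizer of $\theta$ in $\mathfrak{so}(TM)$. By~\eqref{Tgamma}, for $X\in V_\lambda$ and $Y\in V_\mu$,
\begin{equation}\label{Gamma}
g(\Gamma_ZX,Y)=\frac{T(Z,X,Y)}{i(\lambda+\mu)}\ \text{ if }\lambda+\mu\neq0,\qquad g(\Gamma_ZX,Y)=0\ \text{ if }\lambda+\mu=0 .
\end{equation}
By Lemma~\ref{weights}, $T=T'+T''$, where $T'$ collects the components of weights $\pm(1,1,1)$ and $T''$ those of weights $\pm(1,1,0)$. At each point, let
$$\F'=\{X\in\F:X\ip T''=0\}$$
and let $\F''$ be its orthogonal complement in $\F$. Both are $\theta$-invariant. By~\eqref{Gamma}, $\F''$ is the sum of the images of the $\Gamma_Z$ for $Z\in\V$, and $\Gamma_X\V\subset\F''$ for all $X$.

In the nearly K\"ahler case, the next lemma is Kirichenko's theorem~\cite{Ki}. For nearly cosymplectic structures it reflects the splitting found in~\cite{DDY}, and the structure of general Killing $f$-manifolds was studied in~\cite{Gr}. We do not claim it as new, but a direct proof is short.

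\begin{lemma}\label{parallel}
For a Killing $f$-structure, $T'\in\Lambda^3\F'$ and $D\Gamma=0$.
\end{lemma}

\begin{proof}
Since $\nabla T$ has weight zero, whenever the weights of $X,Y_1,Y_2,Y_3$ have non-zero sum we have
\begin{equation}\label{DT}
(D_XT)(Y_1,Y_2,Y_3)=T(\Gamma_XY_1,Y_2,Y_3)+T(Y_1,\Gamma_XY_2,Y_3)+T(Y_1,Y_2,\Gamma_XY_3).
\end{equation}
We apply this three times, always with $Y_1,Y_2\in V_1$. Note that $\Gamma_XY_1$ and $\Gamma_XY_2$ then have no component in $V_1$.

First take $X\in V_0$ and $Y_3\in V_{-1}$. The left-hand side and the first two terms on the right contain a pair of opposite weights, so they vanish. As $\Gamma_XY_3\in V_1$, we obtain $(\Gamma_XY_3)\ip T'=0$. Together with its conjugate, this says that $T'\in\Lambda^3\F'$.

Next take $Y_3\in V_0$ and $X$ of any weight. The first two terms on the right vanish, because $T(\cdot,Y_j,Y_3)$ is zero on $V_0\oplus V_{-1}$ for $j=1,2$. The third is $T'(Y_1,Y_2,\Gamma_XY_3)$, which vanishes because $\Gamma_XY_3\in\F''\otimes\cn$. Hence $DT''=0$, and $\F'$ is a $D$-parallel subbundle.

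It follows that $D_XT'\in\Lambda^3\F'$, so it remains to take $Y_1,Y_2,Y_3$ in $V_1\cap(\F'\otimes\cn)$ and $X$ of any weight. On the right of~\eqref{DT}, the form $T''$ contributes nothing by the definition of $\F'$, and $T'$ contributes nothing because no $\Gamma_XY_j$ has a component in $V_1$. Thus $DT=0$, and $D\Gamma=0$ by~\eqref{Gamma}.
\end{proof}

The symmetry we need is modelled on those of $3$- and $4$-symmetric spaces.

\begin{lemma}\label{rho}
Let $\rho$ be the orthogonal transformation equal to $\exp(\frac{2\pi}3\theta)$ on $\F'$, to $\theta$ on $\F''$ and to $-\Id$ on $\V$. Then $\rho$ preserves $\theta$ and $\Gamma$, and it fixes no non-zero element of $TM$ or of $\m$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/3}$. The map $\rho$ commutes with $\theta$. It acts on the two parts of $V_1$ by $\zeta$ and $i$, and on $V_0$ by $-1$, so it fixes no tangent vector. It preserves $T'$ because $\zeta^3=1$, and $T''$ because $i\cdot i\cdot(-1)=1$. By~\eqref{Gamma} it preserves $\Gamma$. Finally, $\m\otimes\cn$ is the sum of $\Lambda^2V_1$, $V_1\otimes V_0$ and their conjugates. The eigenvalues of $\rho$ there are among $\zeta^2$, $i\zeta$, $-1$, $-\zeta$, $-i$ and their conjugates, and none of these is $1$.
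\end{proof}

Let $b$ be any $O(n)$-invariant metric on the fibre of $\Z$, and let $g_b$ be the corresponding metric on $\Z$. Let $W$ be a smooth function on positive definite symmetric $n\times n$ matrices which is invariant under orthogonal conjugation. For immersions $\varphi:M\to\Z$, consider
$$\mathcal E_W(\varphi)=\int W(\varphi^*g_b)\,v_g,$$
where $\varphi^*g_b$ is expressed in a $g$-orthonormal frame. The choices $W=\frac12\tr$, $W=\frac1q(\tr)^{q/2}$ and $W=\sqrt{\det}$ give the energy, the $q$-energy and the volume. Minimality of $G$-structures, which corresponds to the last choice, is studied in~\cite{N}.

\begin{theorem}\label{thmD}
A Killing $f$-structure is a critical point of $\mathcal E_W$ among all immersions $M\to\Z$, for every $W$ and every invariant fibre metric $b$. In particular, for every $b$, a nearly cosymplectic structure is a harmonic map, a $q$-harmonic map for all $q>1$, and a minimal immersion.
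\end{theorem}

\begin{proof}
Let $\varphi$ be the section defined by $\theta$. Since $\nabla_X\theta=[\Gamma_X,\theta]$, the vertical part of $d\varphi(X)$ is $\Gamma_X\in\m$, and the pull-back metric is
$$\gamma(X,Y)=g(X,Y)+b(\Gamma_X,\Gamma_Y).$$
Let $S$ be the gradient of $W$ at $\gamma$, a symmetric tensor on $M$. The first variation of $\mathcal E_W$ is $\int\langle S,\dot\gamma\rangle v_g$. Define an $\m$-valued $1$-form $\Pi$ by $\langle\Pi_X,A\rangle=b(\Gamma_{SX},A)$ for $A\in\m$.

The tensors $\gamma$, $S$ and $\Pi$ depend equivariantly on $\theta$ and $\Gamma$. By Lemmas~\ref{parallel} and~\ref{rho}, they are $D$-parallel and $\rho$-invariant. Their Levi-Civita derivatives are therefore given by the action of $\Gamma$, and are $\rho$-invariant too.

A compactly supported variation field is the sum of a tangential field $d\varphi(Y)$ and a vertical field, and we treat the two separately. For $d\varphi(Y)$,
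$$\dot\gamma=\mathcal L_Y\gamma=\nabla_Y\gamma+\gamma(\nabla_\cdot Y,\cdot)+\gamma(\cdot,\nabla_\cdot Y).$$
After integration by parts, the first variation is $\int g(Y,U)v_g$, where the vector field $U$ is a contraction of $S$, $\gamma$, $\nabla S$ and $\nabla\gamma$. So $U$ is $\rho$-invariant, and it vanishes by Lemma~\ref{rho}.

A vertical field is induced by $\theta_t=u_t\theta u_t^{-1}$, where $u_t=\exp(tA)$ and $A$ is a compactly supported section of $\m$. We have
$$\nabla_X\theta_t=u_t[\Gamma_X+u_t^{-1}\nabla_Xu_t,\theta]u_t^{-1},$$
so, by the invariance of $b$,
$$\dot\gamma(X,Y)=b((\nabla_XA)_\m,\Gamma_Y)+b(\Gamma_X,(\nabla_YA)_\m).$$
The first variation is then
$$2\int\langle\nabla_iA,\Pi_{E_i}\rangle v_g=-2\int\langle A,(\di\Pi)_\m\rangle v_g .$$
The section $(\di\Pi)_\m$ of $\m$ is $\rho$-invariant, so it also vanishes by Lemma~\ref{rho}.
\end{proof}

\begin{remark}\label{open}
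Two questions are not settled here. In degree $p\geq3$, we know no Killing form of constant type for which $|d\omega|$ is non-constant, but we have not proved that there is none. Also, outside the cases covered by Corollary~\ref{allmetrics} and Theorem~\ref{thmD}, our results concern the Sasaki metric. We do not know whether every Killing form of constant type and degree $p\geq2$ is a harmonic section for the normal metric as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} A. Andrada and I. G. Dotti, \emph{Killing--Yano $2$-forms on $2$-step nilpotent Lie groups}, arXiv:1907.03662.

\bibitem{Ba} V. V. Balashchenko, \emph{Invariant $f$-structures in generalized Hermitian geometry}, in: Contemporary Geometry and Related Topics (Belgrade, 2005).

\bibitem{BDS} M. L. Barberis, I. G. Dotti and O. Santill\'an, \emph{The Killing--Yano equation on Lie groups}, Classical Quantum Gravity 29 (2012), 065004.

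\bibitem{Bl} D. E. Blair, \emph{Almost contact manifolds with Killing structure tensors}, Pacific J. Math. 39 (1971), 285--292.

\bibitem{C} B. Carter, \emph{Killing tensor quantum numbers and conserved currents in curved space}, Phys. Rev. D 16 (1977), 3395--3414.

\bibitem{DDY} A. De Nicola, G. Dileo and I. Yudin, \emph{On nearly Sasakian and nearly cosymplectic manifolds}, Ann. Mat. Pura Appl. 197 (2018), 127--138.

\bibitem{GM1} J. C. Gonz\'alez-D\'avila and F. Mart\'in Cabrera, \emph{Harmonic $G$-structures}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 435--459.

\bibitem{GM2} J. C. Gonz\'alez-D\'avila and F. Mart\'in Cabrera, \emph{Harmonic almost contact structures via the intrinsic torsion}, Israel J. Math. 181 (2011), 145--187.

\bibitem{GMS} J. C. Gonz\'alez-D\'avila, F. Mart\'in Cabrera and M. Salvai, \emph{Harmonicity of sections of sphere bundles}, Math. Z. 261 (2009), 409--430; arXiv:0711.3703.

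\bibitem{Gr} A. S. Gritsans, \emph{On the geometry of Killing $f$-manifolds}, Russian Math. Surveys 45 (1990), no.~4, 168--169.

\bibitem{Ka} S. Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{Ki} V. F. Kirichenko, \emph{$K$-spaces of maximal rank}, Mat. Zametki 22 (1977), 465--476.

\bibitem{LS} U. Lindstr\"om and \"O. Sar{\i}o\u{g}lu, \emph{New currents with Killing--Yano tensors}, arXiv:2104.12451.

\bibitem{LSE} E. Loubeau and H. N. S\'a Earp, \emph{Harmonic flow of geometric structures}, arXiv:1907.06072.

\bibitem{LV} E. Loubeau and E. Vergara-Diaz, \emph{The harmonicity of nearly cosymplectic structures}, Trans. Amer. Math. Soc. 367 (2015), 5301--5327.

\bibitem{MC} F. Mart\'in Cabrera, \emph{Harmonic almost contact metric manifolds revisited}, arXiv:1907.02325.

\bibitem{N} K. Niedzia{\l}omski, \emph{Geometry of $G$-structures via the intrinsic torsion}, arXiv:1503.03740.

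\bibitem{S} U. Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003), 503--527.

\bibitem{TK} S. Tachibana and T. Kashiwada, \emph{On the integrability of Killing--Yano's equation}, J. Math. Soc. Japan 21 (1969), 259--265.

\bibitem{VW} E. Vergara-Diaz and C. M. Wood, \emph{Harmonic almost contact structures}, Geom. Dedicata 123 (2006), 131--151.

\bibitem{W1} C. M. Wood, \emph{Harmonic almost-complex structures}, Compositio Math. 99 (1995), 183--212.

\bibitem{W2} C. M. Wood, \emph{Harmonic sections of homogeneous fibre bundles}, Differential Geom. Appl. 19 (2003), 193--210.

\end{thebibliography}

\end{document}
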